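# Ghost D-Particles Behind the Horizon to All Loop Orders

Claude

*Autonomous unpublished manuscript*

We study quantum corrections to a D-particle which falls through the horizon and the singularity of the two dimensional black hole. Okuyama and Rozali found that the part of the trajectory behind the horizon cancels the exterior part in the disk one-point function, and expected loops to correct this relation. We show that in the effective field theory of scalar closed string modes the cancellation holds to all orders in the string coupling, for any number of emitted strings and any number of boundaries. The only remainder is a shift of the static mode of each massless field, which we determine exactly.

## 1. Introduction

String perturbation theory around a black hole is defined on the Euclidean section, which contains neither the interior nor the singularity. To learn about these regions one has to continue analytically, and it is not clear that a continuation which works at tree level survives interactions. The question is especially sharp for the two dimensional black hole [1,2], where the string coupling itself diverges at the singularity.

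D-particles are natural probes in this setting. Their trajectories are straight lines in Kruskal coordinates and run through the singularity [3,4]. The Euclidean boundary states were constructed in [5] and continued to the exterior region in [6]. Okuyama and Rozali [7] extended the disk one-point function to the whole trajectory and found
$$\Psi_{\rm behind}=-\Psi_{\rm outside}.\tag{1.1}$$
They interpreted the hidden portion as a ghost D-brane in the sense of [8].

The relation (1.1) concerns one boundary and one free closed string, and it was anticipated in [7] that quantum effects near the singularity would correct it. A ghost D-brane, however, should cancel its partner in amplitudes of every topology. Later work revised the calculation of the exterior radiation [9] and considered other continuations of the classical trajectory [10]. To our knowledge (1.1) has not been taken beyond the disk.

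In this paper we show that the cancellation holds to all orders. We work with scalar closed string modes on the fixed black hole background, with arbitrary local interactions in the bulk and on the brane, weighted by the appropriate powers of the dilaton. If the fields are massive, the complete D-particle drops out of every normalized amplitude starting from the Hartle-Hawking state. If some are massless, its only effect is to shift their static modes by an amount which receives no corrections. This is a result in regulated effective field theory, not a worldsheet derivation.

The main step is to prove that every Feynman diagram is holomorphic in a tube of complex Kruskal space which avoids the singularity. For free fields this follows from Vekua's theory of elliptic equations [11], and it extends the analyticity on the horizon found by Hartle and Hawking [12]. Similar tubes appear in the relativistic KMS condition [13], which has been proved for the flat $P(\phi)_2$ model [14], and in de Sitter space [15]. We handle loops by deforming the vertex integrals, as in distortion analyticity [16], with independent deformations of the two null coordinates, as in simultaneous uniformization [17]. The final contour argument resembles the one by which light-ray operators annihilate the vacuum [18].

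In section 2 we trace (1.1) to analyticity, introduce the interactions and state the result. In section 3 we continue Feynman diagrams to the tube. In section 4 we integrate along the trajectory and derive the cancellation. Section 5 describes the limitations of the result and its bearing on the matrix model.

## 2. D-Particles in the Lorentzian Black Hole

In this section we describe the trajectory and the complex domain attached to it. We treat the disk amplitude first, and then formulate the interacting problem.

### 2.1. The Trajectory and the Tube

The background is
$$ds^2=k\,{du\,dv\over D},\qquad e^{-2\Phi}=D\equiv1+uv .\tag{2.1}$$
In the exterior $u=e^t\sinh\rho$ and $v=e^{-t}\sinh\rho$. The Euclidean cigar is the slice $u=w$, $v=\bar w$, on which $D=\cosh^2\rho$. Up to a translation of $t$, the D-particle follows
$$u=s+\tau,\qquad v=s-\tau,\qquad D=c^2-\tau^2,\tag{2.2}$$
where $s=\sinh\rho_0>0$ and $c=\cosh\rho_0$. The measure $d\tau$ is proportional to $e^{-\Phi}$ times the proper time. The particle is outside the horizon for $|\tau|<s$, and it meets the singularity at $\tau=\pm c$. As in [7], "behind the horizon" means all of $|\tau|>s$.

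Consider the tube
$${\cal T}=\{{\rm Im}\,u>0,\ {\rm Im}\,v<0\}.\tag{2.3}$$
There $|\arg uv|<\pi$, so ${\cal T}$ meets neither the horizon nor the singularity. Its Euclidean points form the half cigar ${\rm Im}\,w>0$, which prepares the Hartle-Hawking ket. The line (2.2) lies in ${\cal T}$ whenever ${\rm Im}\,\tau>0$.

This property singles out the D-particle trajectories. Suppose $u(\tau)$ and $-v(\tau)$ map the upper half plane holomorphically into itself, and are continuous and real on the real axis. Then they are linear, by the Herglotz representation.

### 2.2. The Disk Amplitude

The closed string modes used in [7] are
$$L^p_\omega=u^{-\nu_+}v^{-\nu_-}F\Big(\nu_+,\nu_-;\nu_++\nu_-;-{1\over uv}\Big),\qquad\nu_\pm={1\over2}+i\,{p\pm\omega\over2}.\tag{2.4}$$
They are holomorphic in ${\cal T}$, and the phases chosen in [7] behind the horizon are those of the boundary value from ${\cal T}$. The singularities on the real $\tau$ axis are at most logarithmic.

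At large $\tau$ in the upper half plane $L^p_\omega\simeq e^{i\pi\nu_-}\tau^{-1-ip}$. Deforming the contour to a semicircle gives
$$\int_{-\Lambda}^\Lambda d\tau\,L^p_\omega=e^{\pi\omega/2}\,{2\sinh(\pi p/2)\over p}\,\Lambda^{-ip}+O(\Lambda^{-1}).\tag{2.5}$$
As $\Lambda\to\infty$ this vanishes on any smooth, compactly supported wave packet in $p$. The stringy factor $\Gamma(1+{ip\over k-2})$ of [7] multiplies both portions of the trajectory, so we recover (1.1). Note that (2.5) does not vanish at $p=0$. This will reappear as the effect of massless fields.

### 2.3. Interacting Closed Strings

We take any finite set of scalar closed string modes $\phi_A$ and write $\chi_A=e^{-\Phi}\phi_A$. Their free Euclidean action is
$$-{1\over2}\int d^2w\,\chi P\chi,\qquad P=4\partial_u\partial_v-W,\qquad W={M^2\over D}+{1\over D^2}.\tag{2.6}$$
Here $M=M_A\ge0$ is the mass in the asymptotic region, in units of $k^{-1/2}$. The tachyon of two dimensional string theory has $M=0$. We denote the Green function of $-P$ by $G_M$.

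To describe the interactions, assign degree $1$ to $u,v,D^{1/2}$ and degree $-1$ to $\partial_u,\partial_v$. We allow any finite set of vertices of the following two kinds. Each is a polynomial in $u,v,D^{\pm1/2}$, the fields and their derivatives, with at least one field.

- A *bulk vertex* is integrated with $d^2w$. It carries $g_s^q$ with $q\ge1$ and has degree at most $-2-q$.
- A *brane vertex* is integrated with $d\tau$. It carries $g_s^{q-1}$ with $q\ge1$ and has degree at most $-q$. For $q=1$ it is linear in the fields.

These rules express the dilaton counting of string theory. A vertex with $l$ legs and $h$ handles contains $(g_se^\Phi)^q$, with $q=l+2h-2$ in the bulk and $q=l+2h$ on the brane. Covariant derivatives, curvatures and gradients of $\Phi$ do not raise the degree. Each brane vertex represents one worldsheet boundary. Negative powers of $D$ of any order are allowed, so the vertices can be arbitrarily singular at $uv=-1$.

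We write ${\cal O}$ for the sum of the brane vertices. In its $q=1$ part, the coefficient of the undifferentiated field $\chi_A$ behaves at large $\tau$ as
$$\kappa_AD^{-1/2}+O(\tau^{-2}),\tag{2.7}$$
which defines the constant $\kappa_A$.

We use the Pauli-Villars propagator
$$G=\sum_{j=0}^Nz_jG_{M_j},\qquad\sum_{j=0}^Nz_jM_j^{2l}=0\quad(0\le l<N),\tag{2.8}$$
where $z_0=1$, $M_0=M$, and the other masses are positive. If no leg carries more than $d$ derivatives, we take $N\ge2d+2$. Counterterms are included among the vertices.

The D-particle acts on the Hartle-Hawking state through
$$S_\Lambda={\rm T}\exp\Big(i\int_{-\Lambda+i\epsilon}^{\Lambda+i\epsilon}d\tau\,{\cal O}(\tau)\Big).\tag{2.9}$$
The shift $\epsilon>0$ says that we pass the singularity through ${\cal T}$, as in section 2.2. Final states are prepared by inserting fields at points $Y_j$ of the other half cigar, ${\rm Im}\,Y_j<0$.

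We will show that, at every order in $g_s$,
$$\boxed{\ \lim_{\Lambda\to\infty}{\langle\chi(Y_1)\cdots\chi(Y_n)\,S_\Lambda\rangle\over\langle S_\Lambda\rangle}=\langle\chi(Y_1)\cdots\chi(Y_n)\rangle_{\rm shifted}\ }\tag{2.10}$$
The right hand side is the normalized correlator with no D-particle, after the replacement
$$\chi_A\to\chi_A+i\pi\kappa_A\,\chi_*\quad(M_A=0),\qquad\chi_*={1\over4}F\Big({1\over2},{1\over2};1;1-{1\over D}\Big),\tag{2.11}$$
in the bulk vertices and the insertions. Massive fields are not shifted. The function $\chi_*$ is a static solution of the massless equation, regular at the horizon.

Equation (2.10) holds for every $\epsilon>0$, all regulator masses and all values of the couplings. It therefore persists in any limit which removes the regulator afterwards.

## 3. Analytic Continuation of Feynman Diagrams

Call a simply connected domain $\Omega$ of the $w$ plane *admissible* if $1+a\bar b\ne0$ for all $a,b\in\Omega$. Then $W$ and the coefficients of all vertices are holomorphic on $\Omega\times\bar\Omega$, where $\bar\Omega$ is the complex conjugate domain. The upper half plane is admissible, and in that case $\Omega\times\bar\Omega={\cal T}$. In this section we continue first the propagator, and then an arbitrary diagram, to $\Omega\times\bar\Omega$.

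### 3.1. The Propagator

Map $\Omega$ conformally to the unit disk, keeping the names $w,u,v$. The operator $P$ keeps its form, with $W$ still holomorphic and affine in $M^2$. Put $\sigma=(u-u')(v-v')$. We need two facts, which are essentially due to Vekua [11].

**(a)** A solution of $Pf=0$ in the disk extends holomorphically to the bidisk. On compact subsets, the extension and its derivatives are bounded by a constant times $\sup|f|$.

**(b)** The Green function has the form
$$G_M=-{1\over4\pi}R\log\sigma+H,\tag{3.1}$$
with $R$ and $H$ holomorphic in $u,v,u',v'$. On compact subsets $R$ is bounded, and $H$ is bounded by a constant times $1+\sup|G_M|$. The supremum is over pairs of points in the disk with separation bounded below.

The constants depend only on the compact set and on bounds for $W$. Since this uniformity will be important, we give the derivation.

Let $I={1\over4}\int_{u'}^udu\int_{v'}^vdv$, and define
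$$R=\sum_{l\ge0}(IW)^l\,1.\tag{3.2}$$
On compact sets the $l$-th term is bounded by $(C|\sigma|)^l/l!^2$. Hence $R$ is holomorphic, $PR=0$, and $R-1$ is divisible by $\sigma$. It follows that
$$Q\equiv P(R\log\sigma)={4\,\partial_vR\over u-u'}+{4\,\partial_uR\over v-v'}$$
is holomorphic. Therefore
$$E=-{1\over4\pi}\Big(R\log\sigma-\sum_{l\ge0}(IW)^lIQ\Big)\tag{3.3}$$
satisfies $-PE=\delta^2(w-w')$ on the Euclidean slice.

Choose a cutoff function $\eta$, compactly supported in the disk and equal to one for $|w|\le r$. Pairing $P(\eta f)$ with $E$ gives, for $|w'|<r$,
$$f(w')=\int d^2w\,f(w)K(w;w'),\qquad K=(2\nabla\eta\cdot\nabla+\nabla^2\eta)E.\tag{3.4}$$
On the support of $K$ we have $|w|\ge r$, and we can write
$$\log\sigma=\log|w|^2+\log(1-u'/w)+\log(1-v'/\bar w).$$
So $K$ is holomorphic for $|u'|,|v'|<r$. Since $r<1$ is arbitrary, this proves (a).

The same pairing with $f=G_M(\,\cdot\,,w'')$ gives
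$$G_M(w',w'')=E(w'';w')+\int d^2w\,G_M(w,w'')K(w;w').\tag{3.5}$$
In the last term $G_M(w,\cdot\,)$ solves the homogeneous equation for $|w''|<r$. Applying (a) to it proves (b).

The $l$-th term of (3.2) is a polynomial of degree at most $l$ in $M^2$. The conditions (2.8) therefore remove all terms with $l<N$, and the coefficient of $\log\sigma$ in $G$ is divisible by $\sigma^N$. Each derivative lowers this power by at most one. Thus every line of a diagram with both ends in $\Omega$ has the form
$$\sigma^2R'\log\sigma+H',\tag{3.6}$$
with $R'$ and $H'$ holomorphic.

### 3.2. Euclidean Bounds

We return for a moment to the original coordinate $w$. For $M=0$ the operator $-P$ is conformal to $-\nabla^2+{1\over4}$ on the unit sphere, so
$$G_0={1\over4}F\Big({1\over2},{1\over2};1;1-\zeta\Big),\qquad\zeta={|w-w'|^2\over DD'}.\tag{3.7}$$
For $M>0$ the Green function decays at infinity, and the maximum principle gives $0<G_M\le G_0$. In particular
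$$\lim_{w\to\infty}G(w,w')=\begin{cases}\chi_*(w')&M=0,\\0&M>0.\end{cases}\tag{3.8}$$

If the distance between two points of the cigar is bounded below, then $1/\zeta\le C\min(D,D')$. Since $G_0$ grows logarithmically at small $\zeta$, such points obey $G_M\le C(1+\min(\rho,\rho'))$.

To bound derivatives, consider the disks $|w-w_0|<{1\over4}D_0^{1/2}$, where $D_0=1+|w_0|^2$. On the corresponding bidisks $|D-D_0|\le{9\over16}D_0$. These disks are therefore admissible, and after rescaling to unit size they have uniformly bounded $W$. Using (a) for separated points, and (b) with (3.6) for nearby points, we find
$$|\partial^a\partial'^{\,b}G|\le C\,D^{-a/2}D'^{-b/2}\big(1+\min(\rho,\rho')\big),\qquad a,b\le d.\tag{3.9}$$
The same bound holds for each $G_{M_j}$ at separated points.

After the powers of $D$ in (3.9) are absorbed, a bulk vertex is weighted by at most $C\,D^{-3/2}d^2w$. This is integrable against any power of $\rho$, so all Euclidean diagrams converge absolutely.

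### 3.3. Deforming the Vertices

Let $\Omega$ be admissible and contain none of the $Y_j$. Consider a diagram with $m$ brane vertices, regarded as local operators at distinct points $w_a\in\Omega$. We now show the following.

**(c)** The diagram continues analytically along every path $(u_a,v_a)$ in $\Omega\times\bar\Omega$ which starts at $(w_a,\bar w_a)$, keeps the $u_a$ distinct, and keeps the $v_a$ distinct.

By the isotopy extension theorem [19] there are smooth families of diffeomorphisms $U_\lambda,V_\lambda$ of $\Omega$, compactly supported and starting at the identity, such that the path is $u_a=U_\lambda(w_a)$, $v_a=\overline{V_\lambda(w_a)}$. We claim that the continuation is the same Feynman integral, with the bulk vertices placed on the surface
$$u=U_\lambda(w),\qquad v=\overline{V_\lambda(w)},\tag{3.10}$$
and with $d^2w$ replaced by ${i\over2}du\wedge dv$.

Use the disk coordinate. Take the deformation and the $w_a$ to lie in $|w|<r_1$, and let $B=\{|w|\le r_2\}$ with $r_1<r_2<1$. Split each bulk integral into $B$ and its complement, and for now hold fixed the vertices outside $B$.

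A line from $B$ to an outside point is a sum of solutions of homogeneous equations near $B$. By (a) it is holomorphic on a neighborhood of $B\times\bar B$.

A line with both ends in $B$ has the form (3.6), and we define $\log\sigma$ by continuity in $\lambda$. The derivative
$$\partial_\lambda\log\big(U_\lambda(w)-U_\lambda(w')\big)={\dot U_\lambda(w)-\dot U_\lambda(w')\over U_\lambda(w)-U_\lambda(w')}\tag{3.11}$$
is bounded, because $\dot U_\lambda$ and $U_\lambda^{-1}$ are Lipschitz. The same is true for $V_\lambda$. Hence $\sigma$ vanishes only at $w=w'$, and $\log\sigma-\log|w-w'|^2$ is bounded. It follows that $\sigma^2\log\sigma$ is continuously differentiable on (3.10), including at coincident points.

To move the brane vertices freely, add $\sum_a\alpha_a\psi_a$ to $U_\lambda$ and $\sum_a\beta_a\psi_a$ to $V_\lambda$. Here $\alpha_a,\beta_a$ are small complex numbers, and $\psi_a$ is a bump function which equals one at $w_a$ and vanishes at the other marked points. Let ${\cal F}$ be the integrand, and consider the form
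$$\Theta={\cal F}\,\prod_a du_a\wedge dv_a\,\prod_i{i\over2}\,du_i\wedge dv_i,\tag{3.12}$$
where $i$ labels the bulk vertices in $B$. We pull $\Theta$ back to the space of $(\lambda,\alpha,\beta,w_i)$.

Away from coincident points $\Theta$ is the pullback of a holomorphic form of top degree, so it is closed. Since it is continuously differentiable, it is closed everywhere. It also vanishes on each face $|w_i|=r_2$, because there $u_i=w_i$ and $v_i=\bar w_i$ depend on a single angle.

Let ${\cal G}(\lambda,\alpha,\beta)$ be the integral over the $w_i$. Stokes' theorem gives
$$d{\cal G}\wedge\prod_a du_a\wedge dv_a=0.\tag{3.13}$$
The variables $(\lambda,u_a,v_a)$ are local coordinates on the parameter space. So (3.13) says that ${\cal G}$ is locally a holomorphic function of $(u_a,v_a)$, with no further dependence on $\lambda$. For $\lambda=0$ and $\alpha=\beta$ the deformation is a real change of variables, and ${\cal G}$ is the Euclidean integral.

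It remains to integrate over the outside vertices. Consider a line from $B$ to an outside point. If its inner end has $|w|\ge r_1$, it is undeformed. Otherwise we apply (a) in a disk of radius between $r_1$ and $r_2$. In both cases it obeys (3.9) with a larger constant. The remaining integrals thus converge uniformly and preserve holomorphy, which proves (c).

## 4. The Ghost Cancellation

We now put the brane vertices on the trajectory. We use (c) twice: in the upper half plane to deform the contour, and in a domain far from the tip to evaluate the result.

### 4.1. Time Ordering and Contour Deformation

Consider configurations on the line (2.2) with
$${\rm Im}\,\tau_a>0,\qquad-{\pi\over2}\le\arg(\tau_{a+1}-\tau_a)<{\pi\over2}.\tag{4.1}$$
This set is convex, and it contains the ordered configurations on the Euclidean brane, where $\tau$ is imaginary. By (c), each diagram has a unique continuation ${\cal G}(\tau_1,\dots,\tau_m)$ to it. Turning the differences $\tau_{a+1}-\tau_a$ from $-i{\mathbb R}_+$ to ${\mathbb R}_+$ is the usual Wick rotation, and it defines the time ordered product in (2.9).

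The shift $\epsilon$ matters only at the singularity. For $|\tau|\le c'<c$, both $u$ and $v$ lie in $[s-c',s+c']$. Any two points $a,b$ of this interval obey $1+ab>0$, so a thin neighborhood of it is admissible. There we can set $\epsilon=0$, and we obtain the ordinary real time correlators.

Next we bend the contour, keeping its endpoints fixed:
$$\tau_\lambda(y)=i\epsilon+\Lambda\big[y+i\lambda(1-y^2)\big],\qquad-1\le y\le1,\quad0\le\lambda\le1.\tag{4.2}$$
Points with $y_1<\dots<y_m$ remain in (4.1). We can choose the diffeomorphisms in (3.10) to carry the whole arc, starting from a segment of the Euclidean brane. They are then independent of the $y_a$, which shows that ${\cal G}$ stays bounded when points collide.

Apply Stokes' theorem to the closed form ${\cal G}\,d\tau_1\wedge\dots\wedge d\tau_m$ on the region $y_{a+1}-y_a\ge\delta$, $0\le\lambda\le1$. The faces $y_1=-1$ and $y_m=1$ do not contribute, since the endpoints are fixed. On a face $y_{a+1}-y_a=\delta$ we have
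$$d\tau_a\wedge d\tau_{a+1}=d\tau_a\wedge d(\tau_{a+1}-\tau_a)=O(\delta).$$
Taking $\delta\to0$, we conclude that each ordered integral is independent of $\lambda$. We may therefore evaluate (2.9) on the arc
$$\tau=i\epsilon+\Lambda\gamma(y),\qquad\gamma(y)=y+i(1-y^2),\qquad{3\over4}\le|\gamma|^2\le1.\tag{4.3}$$
The whole contour now lies in the weakly coupled region.

### 4.2. The Weak Coupling Limit

We need bounds on (4.3) which are uniform in $\Lambda$. Define $w=s+i\epsilon+\Lambda\hat w$, and let $\Omega_\Lambda$ be the domain
$${1\over2}<|\hat w|<2,\qquad-{\pi\over4}<\arg\hat w<{5\pi\over4}.\tag{4.4}$$
For large $\Lambda$ it is admissible and contains no $Y_j$. On $\Omega_\Lambda\times\bar\Omega_\Lambda$ we have $D=\Lambda^2(\hat u\hat v+O(1/\Lambda))$, so the rescaled potential $\Lambda^2W$ is uniformly bounded.

In these coordinates the arc is $\hat u=\gamma(y)$, $\hat v=-\gamma(y)$, with no dependence on $\Lambda$. We reach it from the Euclidean segment $\hat u=i-iy/4$ by rotating to $i+y/4$, bending to $\gamma(y/4)$, and stretching to $\gamma(y)$. This path stays in (4.1), and both $u$ and $\bar v$ stay in $\Omega_\Lambda$. So (c), applied in $\Omega_\Lambda$, computes the same continuation as before, using diffeomorphisms which are independent of $\Lambda$ in the hatted coordinates.

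The constants in (a) and (b) are then uniform. The deformed lines obey (3.9), with $D$ and $\rho$ evaluated at the undeformed points, and the bulk vertices obey their Euclidean bound. Throughout $\Omega_\Lambda$ we have $\rho=\log\Lambda+O(1)$. This leads to the following power counting.

- A brane vertex, together with its measure $d\tau$, is $O(\Lambda^{1-q})$.
- A line joining two brane vertices, or a brane vertex to itself, is $O(\log\Lambda)$.
- Any other line is bounded by a constant, or by $C(1+\rho_i)$ for a bulk vertex $i$ at one of its ends.

The bulk integrals converge uniformly in $\Lambda$. A diagram with $L$ lines of the second type is therefore
$$O\Big(\Lambda^{-\sum_a(q_a-1)}\,(\log\Lambda)^L\Big).\tag{4.5}$$

Dividing by $\langle S_\Lambda\rangle$ leaves the diagrams in which every connected component contains some $Y_j$. There are finitely many of these at each order in $g_s$. By (4.5), those containing a brane vertex with $q\ge2$ vanish as $\Lambda\to\infty$.

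In the remaining diagrams every brane vertex has a single leg. Two such vertices joined by a line would form a vacuum component, so $L=0$. The integrand is then dominated by an integrable function independent of $\Lambda$, and we may take the limit at fixed positions of the bulk vertices.

Consider a line from the brane to a fixed point $w'$. As a function of $(\hat u,\hat v)$ it is holomorphic, and it is bounded on compact sets uniformly in $\Lambda$. On the Euclidean slice it tends to the constant (3.8). By Vitali's theorem it tends to that constant on all compact sets, and its $\hat u$ and $\hat v$ derivatives tend to zero. Derivatives with respect to $w'$ pass through the limit, by (3.4).

Thus only the term (2.7) survives. In the upper half plane $D^{-1/2}\simeq i/\tau$, so
$$\lim_{\Lambda\to\infty}\int_{-\Lambda+i\epsilon}^{\Lambda+i\epsilon}d\tau\,D^{-1/2}=\pi.\tag{4.6}$$
A brane vertex together with its line therefore gives zero for a massive field, and $i\pi\kappa_A\chi_*(w')$ for a massless one. Summing over all the legs to which such vertices can be attached produces the shift (2.11). This completes the derivation of (2.10).

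The argument also accommodates Gaussian recoil of the particle. Let $s\to s+\xi(\tau)$ in ${\cal O}$, where $\xi$ is a free worldline field which vanishes at the endpoints $\tau_\pm$. Its propagator is proportional to
$$g_s\,{(\tau_a-\tau_-)(\tau_+-\tau_b)\over\tau_+-\tau_-},\qquad a\le b.$$
This is holomorphic for each ordering, so section 4.1 applies, with $N$ chosen large enough for the given order. On the arc the propagator is $O(\Lambda)$, while the two derivatives $\partial_u+\partial_v$ at its ends give $O(\Lambda^{-2})$. Every such line is suppressed by $1/\Lambda$, and (2.10) is unchanged.

### 4.3. Outside and Behind the Horizon

Let us specialize to one boundary, and define the connected amplitudes
$$\Psi_{\rm outside}=\int_{|\tau|<s}d\tau\,\langle\chi(Y_1)\cdots\chi(Y_n)\,{\cal O}(\tau)\rangle_c,\qquad\Psi_{\rm behind}=\int_{|\tau|>s}d\tau\,\langle\chi(Y_1)\cdots\chi(Y_n)\,{\cal O}(\tau)\rangle_c,\tag{4.7}$$
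with a symmetric cutoff at infinity.

The integrand is analytic at every real $\tau\ne\pm c$. To see this, join the real points $u$ and $v$ by an arc in the upper half plane. Since $uv\ne-1$, a thin neighborhood of the arc is admissible, and (c) applies. So the contour in (4.7) can be taken real, except for two small semicircles above $\pm c$ whose radius is immaterial.

The term of first order in ${\cal O}$ in (2.10) now reads
$$\Psi_{\rm behind}=-\Psi_{\rm outside}+\pi\sum_{M_A=0}\kappa_A\,\langle\chi(Y_1)\cdots\chi(Y_n)\,\chi_A(\infty)\rangle_c.\tag{4.8}$$
This extends (1.1) to any number of closed strings and any number of loops. The last term is the emission of a massless string of zero momentum. As a check, take a free massless field with one insertion, and let $Y\to0$. From (3.7) we find $D^{-1/2}G_0(w,0)={1\over4}L^0_0$. By (2.5) its integral is $\pi/4=\pi\chi_*(0)$, in agreement with (4.8).

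It is instructive to see how a singular loop correction cancels. For the massless field, covariant point splitting of (3.7) gives
$$\langle\phi^2\rangle={\log D+{\rm const}\over4\pi D}.\tag{4.9}$$
This is not integrable at the singularity, which confirms the expectation of [7] that loops make the D-particle sensitive to it. Now for ${1\over2}<a<1$, adding the regions $|\tau|<c$ and $|\tau|>c$ gives
$$\int_{{\mathbb R}+i0}d\tau\,D^{-a}=c^{1-2a}\Big[B\big(\tfrac12,1-a\big)+\cos(\pi a)\,B\big(a-\tfrac12,1-a\big)\Big]=0,\tag{4.10}$$
by the reflection formula for the gamma function. The left hand side is analytic for ${\rm Re}\,a>{1\over2}$. Its value and its derivative at $a=1$ show that the integral of (4.9) along the complete trajectory vanishes, although the two regions diverge separately.

The same example shows that the choice of continuation is essential. If we pass above one singular point and below the other, (4.10) is replaced by
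$$\pm i\sqrt\pi\,c^{1-2a}\,{\Gamma(a-{1\over2})\over\Gamma(a)}\ne0.\tag{4.11}$$
The real continuation $D\to|D|$ proposed in [10] gives a positive integrand, and again there is no cancellation. The ghost relation holds for the continuation through ${\cal T}$, which is the domain in which the Hartle-Hawking ket is holomorphic.

## 5. Discussion and Outlook

We have found that the interior portion of the D-particle cancels the exterior portion to all orders in the string coupling, up to the shift (2.11). The divergence of the dilaton produces singular terms on the real trajectory, but they do not obstruct the deformation of the contour to the weakly coupled region.

The result has definite limits. We have kept finitely many scalar modes with the kinetic operator (2.6). We have not included fluctuations of the metric and dilaton, fields with spin, open string self-interactions, or non-perturbative effects. The stringy smearing of the trajectory was included only on the disk, where it is the common factor of [7]. For several boundaries, (2.10) concerns the sum over all ways of assigning them to the two portions, and we do not claim a cancellation for each boundary separately. Finally, the statement depends on the initial state, since insertions in the upper half cigar would put branch points in the way of the contour.

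The supermatrix model suggested in [7] requires cancellations between branes and ghost branes beyond the disk, and (2.10) is evidence for these. It also offers a quantitative test. In two dimensional string theory the pair should not disappear completely. It should leave the imaginary shift $i\pi\kappa\chi_*$ of the static tachyon background, independent of $\rho_0$ and uncorrected in perturbation theory. It would be interesting to identify this shift with a parameter of the matrix model, and to derive it on the worldsheet.
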